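\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{alg}[prop]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of Higher Sobolev Regularity]{Higher Sobolev Regularity of Convex Integration Solutions with Affine Data: A Short Proof}
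\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"uland, Zillinger and Zwicknagl constructed weak isometric immersions, and stress-free microstructures for two martensitic phase transformations, whose gradients lie in $W^{s,p}$. Their result holds for every affine boundary datum in the interior of the lamination convex hull and for all $sp$ below a threshold that is independent of the datum. We give a short, self-contained proof. The complexity of a piecewise affine map is measured by integrating a negative power of the distance to its interfaces. One elementary covering lemma, valid for all bounded open sets in all dimensions, then replaces the explicit two- and three-dimensional coverings of the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we give a short proof of a theorem of R\"uland, Zillinger and Zwicknagl \cite{RZZ18} on the fractional differentiability of convex integration solutions in models of shape-memory alloys.

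On cooling, the lattice of such an alloy passes from a symmetric phase, \emph{austenite}, to a less symmetric one, \emph{martensite}, which comes in several variants. In the variational theory of Ball and James \cite{BJ87}, a deformation is stress-free if its gradient takes values in a set $K$ of \emph{wells}, one for each variant. The wells are orbits of $SO(n)$ in the nonlinear theory, and translates of the space $\Skew(n)$ of skew-symmetric matrices in the geometrically linear one. Affine boundary values lead to the problem
\begin{equation}\label{eq:incl}
\nabla u\in K \ \text{ a.e. in }\Omega,\qquad u(x)=Mx\ \text{ in }\R^n\setminus\Omega .
\end{equation}

When the lamination convex hull $K^{lc}$ is large, convex integration \cite{G86,MS99} and the Baire category method \cite{DM99,K03} produce many Lipschitz solutions. In several models, on the other hand, solutions are \emph{rigid} under $BV$ type assumptions on $\nabla u$ \cite{DM95,R16}. The spaces $W^{s,p}$ lie between these two regimes. Solutions on this scale were obtained for a planar model in \cite{RZZ20}, with an exponent depending on $M$. The article \cite{RZZ18} removed this dependence and reached three dimensions. Its scheme was later implemented numerically in \cite{RTZ19} and applied to the nonlinear two-well problem in \cite{DPR20}.

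\subsection{The main result}
The theorem concerns three model problems.
\begin{itemize}
\item[(a)] \emph{Weak isometric immersions.} Here $K=O(n)$.
\item[(b)] \emph{The hexagonal-to-rhombic transformation.} Here $n=2$ and $K=K_h:=\{e^{(1)},e^{(2)},e^{(3)}\}+\Skew(2)$, with the three strains
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\frac12\begin{pmatrix}-1&\pm\sqrt3\\ \pm\sqrt3&1\end{pmatrix}.
\]
\item[(c)] \emph{The cubic-to-orthorhombic transformation.} Here $n=3$, $\delta\neq0$ and $K=K_{co}:=\{e^{(1)},\dots,e^{(6)}\}+\Skew(3)$, with the six strains
\[
\begin{pmatrix}1&\pm\delta&0\\ \pm\delta&1&0\\0&0&-2\end{pmatrix},\quad
\begin{pmatrix}1&0&\pm\delta\\0&-2&0\\ \pm\delta&0&1\end{pmatrix},\quad
\begin{pmatrix}-2&0&0\\0&1&\pm\delta\\0&\pm\delta&1\end{pmatrix}.
\]
\end{itemize}
In (b) and (c), interiors are taken in the space of trace-free matrices, as in \cite{RZZ18}.

\begin{thm}\label{thm:main}
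Let $K=O(n)$ with $n\ge2$, or $K=K_h$, or $K=K_{co}$. There is $\theta_0\in(0,1)$, depending only on $n$ and $K$, with the following property. For every bounded Lipschitz domain $\Omega\subset\R^n$ and every $M\in\inte(K^{lc})$, problem \eqref{eq:incl} has a Lipschitz solution $u:\R^n\to\R^n$ such that
\[
\nabla u-M\in W^{s,p}(\R^n)\quad\text{for all } s\in(0,1),\ p\in[1,\infty)\text{ with } sp<\theta_0 .
\]
\end{thm}

\begin{rmk}
Distinct wells have positive distance. Hence the characteristic function of each phase is a Lipschitz function of $\nabla u$ in $\Omega$, and it too belongs to $W^{s,p}(\Omega)$.
\end{rmk}

We add some comments on the result and on the origin of the ideas.
\begin{itemize}
\item Theorem \ref{thm:main} contains \cite[Theorem 1]{RZZ18}, where $n\in\{2,3\}$. We derive it from a criterion with two hypotheses on matrices, Theorem \ref{thm:gen}. The axiomatic Theorem 2 of \cite{RZZ18} is neither used nor reproved. Our $\theta_0$ is not optimal: in special cases of (a), origami constructions \cite{DMP08a,DMP08b} do better.

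\item The main simplification concerns the coverings. Those of \cite{RZZ18} are finite. They require a class of shapes that is closed under replacement, and self-similar shapes to make $\theta_0$ independent of $M$. Since each step improves only part of the domain, they also require counters and a probabilistic estimate. We allow countably many pieces and improve almost every point in every step. If the gradient is locally constant on the open set $G$, we keep track only of
\[
\int_G\dist(x,\R^n\setminus G)^{-\gamma}\,dx .
\]
This quantity is additive and changes by a bounded factor under a linear map. It is finite on Lipschitz domains, which therefore need no separate treatment. It also bounds the $W^{s,p}$ norm by H\"older's inequality, so the $BV$ interpolation theorem of \cite{CDDD03} is not needed.

\item A second simplification is that the sets of the in-approximation are just neighbourhoods of dilates of a compact set of wells.

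\item From \cite{RZZ18} we keep the strategy of playing geometric decay in $L^1$ against exponential growth of complexity. We also keep the key observation that the error of a replacement is proportional to its smaller volume fraction, the splittings along singular values and barycentric coordinates, and the idea of choosing signs to control the skew part. Our building block is a closed formula for the linearised version \cite{R16,RZZ18} of Conti's diamond \cite{C08}. In-approximations go back to \cite{G86,MS99}, and shrinking a star-shaped hull is a familiar device, cf.\ \cite{DM99,K03}. Estimating fractional norms through neighbourhoods of the jump set is classical, cf.\ \cite{S99,FR13}. All that we need is proved below.
\end{itemize}

\subsection{Outline of the article}
Section \ref{sec:hyp} states the general criterion. Section \ref{sec:alg} sets up the iteration, and Section \ref{sec:est} proves that it converges in $W^{s,p}$. In Section \ref{sec:ex} we check the criterion for (a)--(c). The replacement construction used in the iteration is supplied in Section \ref{sec:cover}.

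\section{Hypotheses in Matrix Space}\label{sec:hyp}

Let $n\geq2$, and let $X$ be either $\R^{n\times n}$ or its subspace of trace-free matrices. We use the Frobenius norm and write $B_r:=\{A\in X:|A|\le r\}$. We consider laminates in which every splitting has one short arm.

\begin{defi}
Let $K\subset X$ and $\eta\ge0$. Put $R_0^\eta(K):=K$. For $l\geq1$, let $R_l^\eta(K)$ consist of all $A$ which lie on a segment $[A^-,A^+]$ with
\[
A^\pm\in R_{l-1}^\eta(K),\qquad \rank(A^+-A^-)\le1,\qquad |A-A^-|\le\eta .
\]
\end{defi}

These sets increase with $l$ and with $\eta$, and they lie in $\conv(K)$.

Let $K\subset X$ be compact and nonempty, and let $U$ be a bounded set with $K\subset U\subset X$. We assume that there are $r>0$, $c\ge1$ and $N\in\N$ such that:
\begin{itemize}
\item[(H1)] $(1-\tau)U+\tau B_r\subset U$ for all $\tau\in[0,1]$.
\item[(H2)] Every $A\in U$ belongs to $R_N^\eta(K)$ for $\eta=c\dist(A,K)$.
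\end{itemize}
Condition (H1) says that $U$ is star-shaped with respect to a ball. In particular $B_r\subset U$, and $tU$ increases with $t>0$.

\begin{thm}\label{thm:gen}
Assume \textup{(H1)} and \textup{(H2)}. There is $\theta_0\in(0,1)$, depending only on $n$, $K$ and $U$, such that the conclusion of Theorem \ref{thm:main} holds for every bounded Lipschitz domain $\Omega$ and every $M\in\bigcup_{0<t<1}tU$.
\end{thm}

\section{The Iteration Scheme}\label{sec:alg}

\subsection{Realising laminates}
For a bounded open set $G\subset\R^n$ and $\gamma\in(0,1)$ let
\[
d_G(x):=\dist(x,\R^n\setminus G),\qquad I_\gamma(G):=\int_G d_G^{-\gamma}\,dx .
\]
If $G$ is a disjoint union of open sets $G_i$, then $d_G=d_{G_i}$ on $G_i$, so $I_\gamma(G)=\sum_iI_\gamma(G_i)$. A bounded Lipschitz domain satisfies $|\{x\in\Omega:d_\Omega(x)<t\}|\le C_\Omega t$, so $I_\gamma(\Omega)<\infty$.

\begin{defi}
A \emph{perturbation on $G$} is a pair $(\phi,G')$. Here $\phi:\R^n\to\R^n$ is Lipschitz and vanishes outside $G$, the set $G'\subset G$ is open with $|G\setminus G'|=0$, and $\nabla\phi$ is locally constant in $G'$ with values in $X$.
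\end{defi}

Perturbations on disjoint open subsets of a bounded set, with uniformly bounded gradients, add up to a perturbation on the union. The following proposition is proved in Section \ref{sec:cover}.

\begin{prop}[Replacement]\label{prop:replace}
There are $\gamma\in(0,\frac12)$ and $C_0\ge1$, depending only on $n$, with the following property. Let $H\in X$ have rank one, let $\lambda\in(0,\frac12]$ and $\eps\in(0,\frac14]$, and let $G$ be bounded and open. Then there is a perturbation $(\phi,G')$ on $G$ with
\begin{align}
\dist\big(\nabla\phi,\{-\lambda H,(1-\lambda)H\}\big)&\le C_0\,\eps\lambda|H|\quad\text{in }G',\label{eq:r1}\\
\|\nabla\phi\|_{L^1}&\le C_0\,\lambda|H|\,|G|,\label{eq:r2}\\
I_\gamma(G')&\le (C_0/\eps)\,I_\gamma(G).\label{eq:r3}
\end{align}
\end{prop}

We fix this $\gamma$ and write $I:=I_\gamma$.

\begin{lem}\label{lem:lam}
Let $G$ be bounded and open, let $F:G\to R_l^\eta(K)$ be locally constant, and let $\eps\in(0,\frac14]$. Then there is a perturbation $(\phi,G')$ on $G$ with
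\begin{gather*}
\dist(F+\nabla\phi,K)\le lC_0\eps\eta\ \text{ in }G',\\
\|\nabla\phi\|_{L^1}\le lC_0\eta|G|,\qquad I(G')\le(C_0/\eps)^lI(G).
\end{gather*}
\end{lem}

\begin{proof}
We use induction on $l$. For $l=0$ take $(0,G)$. Let $l\geq1$, and let $A$ be the value of $F$ on a component of $G$. If $A\in R_{l-1}^\eta(K)$, we use the zero perturbation there. Otherwise $A$ is an inner point of a segment $[A^-,A^+]$ as in the definition, and we may take $A^-$ to be the nearer endpoint. Thus
\[
A^-=A-\lambda H,\qquad A^+=A+(1-\lambda)H,\qquad \lambda\in(0,\tfrac12],\quad\lambda|H|\le\eta,
\]
where $H$ has rank one and $|H|\le\diam K$. We apply Proposition \ref{prop:replace} on this component.

Adding over the components gives a perturbation $(\phi_1,G_1)$ on $G$ with $\|\nabla\phi_1\|_{L^1}\le C_0\eta|G|$ and $I(G_1)\le(C_0/\eps)I(G)$. By \eqref{eq:r1} there is a locally constant map $F_1:G_1\to R_{l-1}^\eta(K)$ with $|F+\nabla\phi_1-F_1|\le C_0\eps\eta$. The induction hypothesis for $F_1$ gives a perturbation $(\phi_2,G')$ on $G_1$, and $(\phi_1+\phi_2,G')$ has the required properties.
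\end{proof}

\subsection{The algorithm}
Let $\Omega$ and $M$ be as in Theorem \ref{thm:gen}. Put $L:=\diam U\ge2r$ and $t_k:=1-2^{-k}$, and choose $k_0\ge1$ with $M\in t_{k_0}U$. Define
\[
\eta_{k_0}:=cL,\qquad \eta_k:=2^{1-k}cL\ \ (k>k_0),\qquad \eps_k:=\frac{2^{-k-1}r}{NC_0\eta_k}\ \ (k\geq k_0).
\]
Then $\eps_k\le\frac14$. For $k>k_0$ the number $\eps_k$ equals $\eps_*:=r/(4NC_0cL)$, which depends neither on $k$ nor on $M$.

\begin{alg}\label{alg}
Start with $u_{k_0-1}(x):=Mx$ and $G_{k_0-1}:=\Omega$. For $k\ge k_0$, apply Lemma \ref{lem:lam} with parameters $l=N$, $\eta=\eta_k$, $\eps=\eps_k$ to
\[
F_k:=t_k^{-1}\nabla u_{k-1}\quad\text{on }G_{k-1}.
\]
Call the resulting perturbation $(\phi_k,G_k)$, and set $u_k:=u_{k-1}+t_k\phi_k$.
\end{alg}

\begin{lem}\label{lem:welldef}
The algorithm is well defined. For every $k\ge k_0$ we have, in $G_{k-1}$,
\begin{equation}\label{eq:inv}
F_k\in U\quad\text{and}\quad c\dist(F_k,K)\le\eta_k .
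\end{equation}
\end{lem}

\begin{proof}
For $k=k_0$, \eqref{eq:inv} holds by the choice of $k_0$. Suppose that it holds for some $k$. By (H2) the locally constant map $F_k$ takes values in $R_N^{\eta_k}(K)$, so Lemma \ref{lem:lam} applies. By the choice of $\eps_k$,
\[
\nabla u_k=t_k(F_k+\nabla\phi_k)\in t_kK+2^{-k-1}B_r\quad\text{in }G_k .
\]
Since $t_{k+1}=t_k+2^{-k-1}$, this means
\[
F_{k+1}\in(1-\tau)K+\tau B_r,\qquad \tau:=2^{-k-1}/t_{k+1}\le2^{-k}.
\]
Hence $F_{k+1}\in U$ by (H1), and $c\dist(F_{k+1},K)\le c\tau L\le\eta_{k+1}$.
\end{proof}

\section{The Fractional Sobolev Estimate}\label{sec:est}

For $\theta\in(0,1)$ we write
\[
[V]_\theta:=\int_{\R^n}\int_{\R^n}\frac{|V(x)-V(y)|}{|x-y|^{n+\theta}}\,dy\,dx .
\]

\begin{lem}\label{lem:holder}
Let $V\in L^\infty(\R^n;X)$ be locally constant in a bounded open set $G$ and vanish a.e.\ outside $G$. Then for $0<\theta<\gamma$,
\[
[V]_\theta\le C(n,\theta)\,\|V\|_{L^1}^{1-\theta/\gamma}\big(\|V\|_{L^\infty}I(G)\big)^{\theta/\gamma}.
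\]
\end{lem}

\begin{proof}
If $x\in G$ and $V(y)\ne V(x)$, then $|x-y|\ge d_G(x)$. We use $|V(x)-V(y)|\le|V(x)|+|V(y)|$ on the set where $V(x)\neq V(y)$. By symmetry,
\[
[V]_\theta\le2\int_G|V(x)|\int_{|x-y|\ge d_G(x)}\frac{dy}{|x-y|^{n+\theta}}\,dx=C(n,\theta)\int_G|V|\,d_G^{-\theta}\,dx .
\]
Now apply H\"older's inequality with respect to the measure $|V|\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $u_k$ and $G_k$ be given by Algorithm \ref{alg}, and put $V_k:=\nabla u_k-\nabla u_{k-1}=t_k\nabla\phi_k$. The set $G_k$ has full measure in $\Omega$, and $V_k$ is locally constant in $G_k$ and vanishes a.e.\ outside it. By \eqref{eq:inv} all $\nabla u_k$ take values in $U$ a.e. Together with Lemma \ref{lem:lam} this gives
\begin{equation}\label{eq:three}
\|V_k\|_{L^\infty}\le L,\qquad\|V_k\|_{L^1}\le C2^{-k},\qquad I(G_k)\le C\Lambda^k,
\end{equation}
where $\Lambda:=(C_0/\eps_*)^N>1$. The datum $M$ and the domain $\Omega$ enter only through the constant $C$.

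The maps $u_k$ are uniformly Lipschitz and equal $Mx$ outside $\Omega$, and $\sum_kV_k$ converges in $L^1$ and a.e. Hence $u_k$ converges to a Lipschitz map $u$, with $u=Mx$ outside $\Omega$ and $\nabla u=M+\sum_kV_k$. Since $t_k\to1$ and $\eta_k\to0$, \eqref{eq:inv} shows that $\nabla u\in K$ a.e.\ in $\Omega$.

Set
\[
\theta_0:=\gamma\,\frac{\log2}{\log(2\Lambda)}\in(0,\gamma).
\]
For $0<\theta<\theta_0$, Lemma \ref{lem:holder} and \eqref{eq:three} yield
\[
[\nabla u-M]_\theta\le\sum_k[V_k]_\theta\le C'\sum_k\Big(\tfrac12(2\Lambda)^{\theta/\gamma}\Big)^k<\infty .
\]
Finally, the function $\nabla u-M$ is bounded and has compact support, and for $sp<\theta_0$
\[
\int_{\R^n}\int_{\R^n}\frac{|\nabla u(x)-\nabla u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\le L^{p-1}[\nabla u-M]_{sp}<\infty. \qedhere
\]
\end{proof}

\section{The Model Problems}\label{sec:ex}

\subsection{Orthogonal matrices}

\begin{lem}\label{lem:On}
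Let $X=\R^{n\times n}$ and $K=O(n)$, and let $U$ be the closed unit ball of the operator norm. Then \textup{(H1)} and \textup{(H2)} hold.
\end{lem}

\begin{proof}
The set $U$ is convex and contains $B_1$, which gives (H1). Let $A\in U$ and $\eta:=\dist(A,O(n))$. Write $A=P\diag(\sigma_1,\dots,\sigma_n)P'$ with $P,P'\in O(n)$ and $\sigma_j\in[0,1]$. We have $|Av|\ge1-\eta$ for all unit vectors $v$, so $1-\sigma_j\le\eta$ for all $j$. Replacing $\sigma_l$ by $+1$ and by $-1$ is a rank-one splitting with an arm of length $1-\sigma_l$. By induction on $l$, therefore,
\[
P\diag(\sigma_1,\dots,\sigma_l,\pm1,\dots,\pm1)P'\in R_l^\eta(O(n))
\]
for all choices of signs. The case $l=n$ is (H2).
\end{proof}

\subsection{The geometrically linear transformations}
Now let $X$ be the space of trace-free matrices and $m:=n(n+1)/2$. We use only two properties of the strains $e^{(1)},\dots,e^{(m)}$:
\begin{itemize}
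\item[(i)] They sum to zero and span the space of symmetric trace-free matrices. Thus they are the vertices of a simplex $\Sigma$ of full dimension in this space, with barycentre $0$.
\item[(ii)] Their pairwise differences have rank at most two.
\end{itemize}
Property (i) is clear in (b) and (c), and (ii) is trivial in (b). In (c), a difference of two strains either has a zero row or, after a permutation of the coordinates, has the form
\[
\begin{pmatrix}0&\alpha&\beta\\ \alpha&3&0\\ \beta&0&-3\end{pmatrix},\qquad\alpha,\beta\in\{\pm\delta\}.
\]
The determinant of this matrix is $3\alpha^2-3\beta^2=0$.

For $i\ne j$, the matrix $e^{(j)}-e^{(i)}$ is symmetric, trace-free and of rank two, so it equals $v\otimes v-w\otimes w$ for some orthogonal vectors $v,w$. With $W:=v\otimes w-w\otimes v$, both matrices
\begin{equation}\label{eq:twin}
e^{(j)}-e^{(i)}\pm W=(v\mp w)\otimes(v\pm w)
\end{equation}
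have rank one. Fix a finite family $(W_q)$ which spans $\Skew(n)$ and contains such a $W$ for each pair $(i,j)$. For a probability vector $\mu\in\R^m$ and a real vector $z=(z_q)$ put
\[
A(\mu,z):=\sum_j\mu_je^{(j)}+\sum_qz_qW_q .
\]
Define
\[
U_i:=\{A(\mu,z):|z|_\infty\le\mu_i\},\qquad U:=\bigcup_{i=1}^mU_i,
\]
and let $K'$ be the compact set of all $e^{(i)}+\sum_qz_qW_q$ with $1\le i\le m$ and $|z|_\infty\le1$. Then $\Sigma\subset U$, $K'\subset U$ and $K'\subset\{e^{(1)},\dots,e^{(m)}\}+\Skew(n)$.

\begin{lem}\label{lem:lin}
The sets $K'$ and $U$ satisfy \textup{(H1)} and \textup{(H2)}.
\end{lem}

\begin{proof}
Each $U_i$ is compact and convex. It is a neighbourhood of $0$ in $X$, because the affine map $(\mu,z)\mapsto A(\mu,z)$ from $\{\sum_j\mu_j=1\}$ to $X$ is onto, and all inequalities defining $U_i$ are strict at $\mu=(\frac1m,\dots,\frac1m)$, $z=0$. This proves (H1).

By (i), the $\mu_j$ are affine functions of $A$. So $\Delta(A):=1-\max_j\mu_j$ is Lipschitz and vanishes on $K'$, whence $\Delta(A)\le c_1\dist(A,K')$. Let $c_2$ bound the norms of the matrices \eqref{eq:twin}.

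Let $A\in U$. Choose $i$ with $\mu_i$ maximal, and write $A=A(\mu,z)$ with $|z|_\infty\le\mu_i$. If $\mu_i=1$, then $A\in K'$. Otherwise pick $j\ne i$ with $\mu_j>0$, let $W_q$ belong to the pair $(i,j)$, and choose $\xi\in\{\pm1\}$ with $\xi z_q\le0$. Set
\[
H:=e^{(j)}-e^{(i)}+\xi W_q,\qquad A^-:=A-\mu_jH,\qquad A^+:=A+\mu_iH .
\]
The matrices $A^-$ and $A^+$ arise from $A$ by replacing $(\mu_i,\mu_j,z_q)$ with
\[
(\mu_i+\mu_j,\ 0,\ z_q-\xi\mu_j)\qquad\text{and}\qquad(0,\ \mu_i+\mu_j,\ z_q+\xi\mu_i),
\]
respectively. We have $|z_q-\xi\mu_j|\le\mu_i+\mu_j$ and, by the choice of sign, $|z_q+\xi\mu_i|\le\mu_i$. Hence $A^\pm\in U$. Both have one nonzero barycentric coordinate fewer than $A$, and
\[
\Delta(A^\pm)\le\Delta(A),\qquad|A-A^-|=\mu_j|H|\le c_2\Delta(A).
\]
Induction on the number of nonzero coordinates gives $A\in R_{m-1}^\eta(K')$ with $\eta=c_2\Delta(A)$. This proves (H2).
\end{proof}

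\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Since $K^{lc}\subset\conv(K)$, the datum $M$ lies in the interior of $\conv(K)$. For $K=O(n)$ this implies $M\in tU$ for some $t<1$, and Lemma \ref{lem:On} and Theorem \ref{thm:gen} apply.

For $K=K_h$ or $K=K_{co}$, write $M=e+W$ with $e$ symmetric and $W$ skew. Then $e$ lies in the interior of $\Sigma$, so $e\in t\Sigma\subset tU$ for some $t<1$. By Lemma \ref{lem:lin} and Theorem \ref{thm:gen} there is a solution $\tilde u$ with wells $K'\subset K$ and datum $e$, and we take $u(x):=\tilde u(x)+Wx$. The sets $K'$ and $U$ do not depend on $M$, so neither does $\theta_0$.
\end{proof}

\section{The Covering and Replacement Constructions}\label{sec:cover}

It remains to prove Proposition \ref{prop:replace}. In this section $C$ denotes constants depending only on $n$. Let $Q:=(-1,1)^n$, and let $D:=\{y\in\R^n:|y|_1<1\}\subset Q$ be the standard diamond. If $E\subset Q$ is open and $\partial E$ lies in the union of hyperplanes $\Pi_1,\dots,\Pi_J$, then
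\begin{equation}\label{eq:planes}
I_\gamma(E)\le\sum_{j=1}^J\int_Q\dist(y,\Pi_j)^{-\gamma}\,dy\le CJ\qquad\text{for all }\gamma\in(0,\tfrac12].
\end{equation}

\subsection{Covering by diamonds}

\begin{lem}\label{lem:cover}
There is $\gamma\in(0,\frac12)$, depending only on $n$, such that every bounded open set $G$ contains countably many disjoint diamonds $y_i+r_iD$ which cover almost all of $G$ and satisfy
\[
\sum_ir_i^{n-\gamma}\le CI_\gamma(G).
\]
\end{lem}

\begin{proof}
The maximal open dyadic cubes $x_i+\rho_iQ$ contained in $G$ are disjoint and cover almost all of $G$. By maximality, $d_G\le4\sqrt n\,\rho_i$ on the $i$-th cube. Hence
\begin{equation}\label{eq:whitney}
\sum_i\rho_i^{n-\gamma}\le CI_\gamma(G)\qquad\text{for every }\gamma\in(0,1).
\end{equation}
By scaling, it therefore suffices to cover $Q$ by diamonds with $\sum_ir_i^{n-\gamma}<\infty$.

Consider the maximal dyadic cubes of $Q\setminus\overline D$. They satisfy $\rho_i\le1$ and $\sum_i\rho_i^n=1-|D|/|Q|<1$. Moreover $\sum_i\rho_i^{n-1/2}<\infty$, by \eqref{eq:planes} and \eqref{eq:whitney}. By dominated convergence there is $\gamma\in(0,\frac12)$ with
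\[
\kappa:=\sum_i\rho_i^{n-\gamma}<1 .
\]
We have decomposed $Q$, up to a null set, into $D$ and smaller cubes. Repeat this decomposition in each smaller cube, and continue indefinitely. The uncovered volume shrinks by the factor $1-|D|/|Q|$ in each generation, and the diamonds of generation $j\geq0$ contribute $\kappa^j$ to $\sum_ir_i^{n-\gamma}$. The total is $1/(1-\kappa)$.
\end{proof}

This is the exponent $\gamma$ of Proposition \ref{prop:replace}.

\subsection{The building block}

\begin{lem}\label{lem:block}
Let $\lambda\in(0,\frac12]$ and $\eps\in(0,\frac14]$. There are Lipschitz functions $f,g:\R^n\to\R$ vanishing outside $D$, and an open set $D'\subset D$ of full measure with $I_\gamma(D')\le C$, such that in $D'$ the gradients of $f$ and $g$ are locally constant and
\begin{itemize}
\item[(i)] $\partial_2f\in\big\{\frac1\lambda,-\frac1{1-\lambda},-\frac1{1-\lambda-\eps}\big\}$ and $|\partial_1g|\le\frac1\eps$;
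\item[(ii)] all other first derivatives of $f$ and $g$ have modulus at most $4$;
\item[(iii)] $\partial_1f=\partial_2g$.
\end{itemize}
\end{lem}

\begin{proof}
For $y\in\overline D$ put $h:=1-\sum_{j\ge3}|y_j|$ and $b:=(1-|y|_1)/(1-\lambda-\eps)$, and define
\[
f:=\sgn(y_2)\min\Big\{\frac{|y_2|}{\lambda},\frac{h-|y_2|}{1-\lambda},b\Big\},\qquad
g:=\sgn(y_1)\min\Big\{\frac{|y_1|}{\eps},\frac{h-|y_1|}{1-\eps},b\Big\}.
\]
All entries are nonnegative, and $b=0$ on $\partial D$. So $f$ and $g$, extended by zero, are continuous and piecewise affine. We obtain $D'$ by removing from $D$ the coordinate hyperplanes and the points at which two entries of the same minimum agree. These lie in at most $C$ hyperplanes, so $I_\gamma(D')\le C$ by \eqref{eq:planes}. Since $1-\lambda-\eps\ge\frac14$, properties (i) and (ii) can be read off from the formulas.

For (iii), note that $h-|y_2|=|y_1|+(1-\lambda-\eps)b$. Hence, in $D'$, the minimum in $f$ is attained by $b$ exactly where
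\[
|y_1|>\eps b\quad\text{and}\quad|y_2|>\lambda b .
\]
By symmetry the same holds for $g$. On this set $\partial_1f=-\sgn(y_1y_2)/(1-\lambda-\eps)=\partial_2g$. Elsewhere in $D'$ we have $\partial_1f=0=\partial_2g$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:replace}}

\begin{proof}
Write $H=a\otimes\nu$ with $|\nu|=1$, so that $|a|=|H|$. If $X$ is the space of trace-free matrices, then $a\cdot\nu=\tr H=0$. The statement is invariant under orthogonal changes of coordinates. We may thus assume that $\nu=e_2$, and in the trace-free case also that $a=|a|e_1$.

Let $T:=\diag(\eps,1,\eps,\dots,\eps)$, and cover $TG$ by diamonds $y_i+r_iD$ as in Lemma \ref{lem:cover}. With $f$, $g$, $D'$ from Lemma \ref{lem:block}, define
\begin{gather*}
\phi(x):=\lambda(1-\lambda)\sum_ir_i\,\big(f\,a-\eps|a|\,g\,e_2\big)\Big(\frac{Tx-y_i}{r_i}\Big),\\
G':=T^{-1}\bigcup_i(y_i+r_iD').
\end{gather*}
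In $G'$, with $\nabla f$ and $\nabla g$ evaluated at the corresponding point of $D'$,
\[
\nabla\phi=\lambda(1-\lambda)\big(a\otimes T\nabla f-\eps|a|\,e_2\otimes T\nabla g\big).
\]
In the trace-free case, $\tr\nabla\phi=\lambda(1-\lambda)\eps|a|(\partial_1f-\partial_2g)=0$ by (iii). So $(\phi,G')$ is a perturbation on $G$.

By (i) and (ii) we have $|T\nabla f-\partial_2f\,e_2|\le C\eps$ and $|T\nabla g|\le C$. Therefore
\begin{equation}\label{eq:lead}
\big|\nabla\phi-\lambda(1-\lambda)\,\partial_2f\,H\big|\le C\eps\lambda|H| .
\end{equation}
By (i), the number $\lambda(1-\lambda)\partial_2f$ either equals $1-\lambda$ or lies within $4\eps\lambda$ of $-\lambda$. This proves \eqref{eq:r1}. Since $\int_D\partial_2f=0$ and $\partial_2f\ge-4$, the mean of $|\partial_2f|$ over $D$ is at most $8$. Together with \eqref{eq:lead} this proves \eqref{eq:r2}.

Finally, $\eps|x|\le|Tx|\le|x|$ implies, for every bounded open set $E$,
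\[
\det T\cdot I_\gamma(E)\le I_\gamma(TE)\le\eps^{-\gamma}\det T\cdot I_\gamma(E).
\]
By additivity, scaling and Lemma \ref{lem:cover},
\[
I_\gamma(TG')=I_\gamma(D')\sum_ir_i^{n-\gamma}\le CI_\gamma(TG).
\]
Hence $I_\gamma(G')\le C\eps^{-\gamma}I_\gamma(G)$, which proves \eqref{eq:r3}.
\end{proof}

\end{document}
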